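\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\poly}{\mathop\mathrm{poly}}
\newcommand{\clique}{\textsc{Congested Clique}\xspace}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Weighted Shortest Paths in the Congested Clique\\ in $O(\log\log\log n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give deterministic \clique algorithms that solve each of the following problems on undirected $n$-vertex graphs in $O(\log\log\log n)$ rounds, for every constant $\eps>0$:
\begin{itemize}
\item $(1+\eps)$-approximate multi-source shortest paths (MSSP) from $O(\sqrt n\log n)$ sources, in \emph{weighted} graphs.
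\item $(2+\eps)$-approximate all-pairs shortest paths (APSP), in \emph{weighted} graphs.
\item $(1+\eps,\beta)$-approximate APSP with $\beta=\poly(\log n)$, in unweighted graphs.
\end{itemize}
The algorithms of Dory and Parter [PODC20] for these problems take $\poly(\log\log n)$ rounds, apply only to unweighted graphs, and have a super-polylogarithmic $\beta$. For weighted APSP, the best known bounds were stretch $3+\eps$ in $O(\log^2 n)$ rounds and a large constant stretch in $O(\log\log\log n)$ rounds.

We show that any constant approximation of APSP can be turned into each of the three guarantees above in $O(1/\eps)$ further rounds. For the third, we prove that every unweighted graph has a $(1+\eps,\poly(\log n))$-emulator with $O(n)$ edges.
\end{abstract}

\section{Introduction}

In the \clique model \cite{LPPP}, the $n$ vertices of a graph communicate all-to-all using short messages. Exact distances can be computed in this model by matrix multiplication, in polynomially many rounds \cite{CKKLPS}. Any APSP algorithm with stretch below $2$ also multiplies Boolean matrices \cite{DHZ,KS}. The natural targets for fast algorithms are therefore stretch close to $2$ for all pairs, and stretch close to $1$ from a limited set of sources. Two lines of work have approached these targets from opposite sides.

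\paragraph{First Line: Near-Optimal Stretch.}
Becker et al.\ \cite{BFKL} computed $(1+\eps)$-approximate distances from one source in polylogarithmic time. Censor-Hillel, Dory, Korhonen and Leitersdorf \cite{CDKL} handled $O(\sqrt n)$ sources in $O(\log^2 n)$ rounds. In the same time they approximated APSP with stretch $2+\eps$ in unweighted graphs and $3+\eps$ in weighted graphs.

For \emph{unweighted} graphs, Dory and Parter \cite{DP} reduced the time for $(1+\eps)$-MSSP and $(2+\eps)$-APSP to $\widetilde O((\log\log n)^2)$ rounds with randomization, and $\widetilde O((\log\log n)^4)$ rounds without. Within these bounds they also gave a $(1+\eps,\beta)$-approximation of APSP, meaning estimates between $d(u,v)$ and $(1+\eps)d(u,v)+\beta$, for $\beta=O(\frac{\log\log n}{\eps})^{\log\log n}$. Elkin and Neiman \cite{ENmssp} used rectangular matrix multiplication to allow $n^{0.655}$ sources, in polylogarithmic time for weighted graphs and $\poly(\log\log n)$ time for unweighted ones.

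\paragraph{Second Line: Very Few Rounds.}
Spanners give an $O(\log n)$-approximation of APSP in $O(1)$ rounds \cite{DFKL,CZ}. Bui, Chandra, Chang, Dory and Leitersdorf \cite{BCCDL} obtained stretch $7^4+\eps$ for weighted APSP in $O(\log\log\log n)$ rounds. Cho, Dory, Maus and de Vos \cite{CDMV} derandomized that algorithm, losing another constant factor in the stretch. Related constant approximations in the MPC model appear in \cite{CQ}.

\medskip
The gap between the two lines is described by three questions, all raised in \cite{DP}.

\begin{question}
Can near-optimal stretch be obtained for weighted graphs as quickly as for unweighted graphs?
\end{question}
\begin{question}
Can it be obtained in fewer than $\poly(\log\log n)$ rounds?
\end{question}
\begin{question}
Can the additive term $\beta$ be made polylogarithmic?
\end{question}

We give a positive answer to all three.

\subsection{Our Contributions}

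All graphs are undirected, and weights are positive integers bounded by $\poly(n)$. In the distributed results, $1/\log n\le\eps\le 1$.

\paragraph{$(1+\eps)$-MSSP.} For weighted graphs, the previous algorithms with this stretch needed polylogarithmic time, even for a single source.

\begin{theorem}[$(1+\eps)$-MSSP]\label{thm:mssp}
In a weighted graph, $(1+\eps)$-approximate distances from any set of $O(\sqrt n\log n)$ sources can be computed deterministically in $O(\log\log\log n+1/\eps)$ rounds.
\end{theorem}

\paragraph{$(2+\eps)$-APSP.} To our knowledge, stretch $2+\eps$ was not known for weighted graphs in any sub-polynomial number of rounds.

\begin{theorem}[$(2+\eps)$-APSP]\label{thm:apsp}
In a weighted graph, a $(2+\eps)$-approximation of APSP can be computed deterministically in $O(\log\log\log n+1/\eps)$ rounds.
\end{theorem}

\paragraph{$(1+\eps,\beta)$-APSP.} Here we improve both the time and the additive term.

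\begin{theorem}[Near-Additive APSP]\label{thm:additive}
In an unweighted graph, a $(1+\eps,\beta)$-approximation of APSP with $\beta=(\log n)^{O(\log(2/\eps))}$ can be computed deterministically in $O(\log\log\log n+1/\eps)$ rounds.
\end{theorem}

The smaller additive term comes from a purely combinatorial result.

\begin{theorem}[Linear-Size Emulators]\label{thm:emulator}
For every $0<\eps\le1$, every unweighted $n$-vertex graph has a $(1+\eps,\beta)$-emulator with $O(n)$ edges and $\beta=O(1/\eps)^{2\lceil\log\log n\rceil}=(\log n)^{O(\log(2/\eps))}$.
\end{theorem}

Earlier emulators of near-linear size have $\beta=O(\frac{\log\log n}{\eps})^{\log\log n}$ \cite{EP,TZ,ENlin,HP}, and polylogarithmic $\beta$ was known for larger constant stretch, such as $3+\eps$ \cite{EGN,BLP}. The lower bound of Abboud, Bodwin and Pettie \cite{ABP} says nothing for constant $\eps$ at this size. Our proof also gives $(1+\eps,\kappa^{O(\log(2/\eps))})$-spanners with $O_{\eps,\kappa}(n^{1+1/\kappa})$ edges. Whether $\beta$ can be polynomial in $\kappa$ is posed as an open problem in the survey of Elkin and Neiman \cite{ENsurvey}.

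\paragraph{A constant-round reduction.} The $\log\log\log n$ term in the theorems above comes entirely from one call to the algorithm of \cite{CDMV}. What we prove is the following.

\begin{theorem}[Reduction]\label{thm:reduction}
Given an $a$-approximation of APSP, where $2\le a\le\poly(n)$, each of the tasks in Theorems \ref{thm:mssp}, \ref{thm:apsp} and \ref{thm:additive} can be solved deterministically in $O(\log a+1/\eps)$ rounds.
\end{theorem}

Thus all constant stretches greater than $2$ have the same round complexity for APSP, up to an additive constant. We do not determine whether this complexity is $O(1)$; see Section \ref{sec:discussion}.

\subsection{Our Techniques}

\paragraph{Nearest vertices.}
Let $\rho(u)$ be the distance from $u$ to its $\sqrt n$-th nearest vertex. Bui et al.\ \cite{BCCDL} observed that an $a$-approximation lets $u$ learn its ball of radius $\rho(u)/a$ exactly. Chaining such balls, they reach all of the $\sqrt n$ nearest vertices in $O(a\log n)$ hops, which costs $O(\log\log n)$ squaring steps. We use their idea but stop at radius $(1-\eps)\rho(u)$, which removes the dependence on $n$.

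A shortest path then either consists of $O(1/\eps)$ known balls or passes close to a small hitting set. This dichotomy is familiar from hopset constructions \cite{ENlin,HP,CDKL}, and it gives the MSSP algorithm.

\paragraph{From $3+\eps$ to $2+\eps$.}
The difficult pairs $u,v$ are joined by a path that runs inside the ball of $u$, crosses one edge, and continues inside the ball of $v$. In a weighted graph the middle edge can belong to a dense set of heavy edges, which is why \cite{CDKL} either lose an additive term or settle for $3+\eps$.

We rank the vertices and represent each ball by its vertex of least rank, as in Cohen's least-element lists \cite{Cohen}. Then we pay for a detour to the representative on one side only. Detours to pivots at all sampling densities also underlie the centralized $2$-approximation of Baswana and Kavitha \cite{BK}. The obstacle in our model is that each of the $\log n$ densities requires its own redistribution of the full adjacency matrix. We show that $O(\log(1/\eps))$ bits per entry suffice, so all the redistributions fit into $O(1/\eps)$ rounds together.

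\paragraph{Emulators.}
Our emulator is a variant of the one of Thorup and Zwick \cite{TZ}, with $K\approx\log\log n$ levels and with sampling rates that decay as in \cite{ENlin,HP}. The usual analysis, going back to Elkin and Peleg \cite{EP}, assigns to level $i$ the distance scale $R^i$ and loses a $1/R$ fraction of the distance at every level. This forces $R\approx K/\eps$.

We observe that at any one scale, a vertex of the path can be charged by only one level. So we try the $K$ assignments $i\mapsto R^{i+s}$, for $0\le s<K$. Together they use fewer than $2K$ scales, and under one of them the average vertex is charged at most twice. Hence $R=O(1/\eps)$ is enough.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $d(u,v)$ for distance, and $w(x,y)$ for edge weight, with $w(x,x)=0$ and $w(x,y)=\infty$ for non-edges. Logarithms are to base $2$, and $n$ is assumed to be large. Throughout, $k=\lceil\sqrt n\,\rceil$. A $(1+\eps,\beta)$-\emph{emulator} of an unweighted graph is a weighted graph $H$ on the same vertices with $d(u,v)\le d_H(u,v)\le(1+\eps)d(u,v)+\beta$ for all $u,v$.

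\paragraph{Model.} The nodes are $V=\{1,\dots,n\}$, and each knows its incident edges. In one round, every node may send every other node one \emph{word} of $O(\log n)$ bits. An \emph{$a$-approximation of APSP} gives each node $u$ integers $\delta(u,v)$ with $d(u,v)\le\delta(u,v)\le a\cdot d(u,v)$ for all $v$. We rely on the following result, which with Theorem \ref{thm:reduction} implies Theorems \ref{thm:mssp}, \ref{thm:apsp} and \ref{thm:additive}.

\begin{theorem}[\cite{CDMV}, derandomizing \cite{BCCDL}]
An $O(1)$-approximation of APSP in an undirected graph with weights in $\{1,\dots,\poly(n)\}$ can be computed deterministically in $O(\log\log\log n)$ rounds.
\end{theorem}

We may assume that the graph is connected. Indeed, $\delta$ reveals the components, and we join the smallest node of each other component to node $1$ by an edge of weight $1$. This changes no finite distance. Once every node announces the smallest node of its component and its estimate to that node, $\delta$ extends to the new graph.

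We also freely decrease $\eps$ by a constant factor. All our algorithms are deterministic, and the reduction uses polynomial local computation.

\paragraph{Routing.} The next lemma is a known extension \cite{CFGLLO} of Lenzen's routing scheme \cite{Lenzen}. It is proved in Appendix \ref{app:toolkit}.

\begin{lemma}\label{lem:route}
Let $\lambda\ge1$. Suppose each node holds a string of $O(\lambda n)$ words which, together with information known to all nodes, determines the messages it must deliver. Suppose also that each node must receive $O(\lambda n)$ words. Then all messages can be delivered in $O(\lambda)$ rounds.
\end{lemma}

In particular, $O(n)$ words in total can be made known to everyone in $O(1)$ rounds.

\paragraph{Distance products.} We need products slightly wider than $\sqrt n$, which rounding makes affordable. The proof is in Appendix \ref{app:toolkit}.

\begin{lemma}\label{lem:product}
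Let $Q$ be a known set of size $O(\sqrt n\log n)$, and let $\gamma\ge1/\poly(\log n)$. Let $M$ be a $V\times V$ matrix and $N$ a $V\times Q$ matrix with entries in $\{0,\dots,\poly(n)\}\cup\{\infty\}$, where node $u$ holds row $u$ of both. In $O(1)$ rounds, each $u$ can learn integer upper bounds, correct within a factor $1+\gamma$, on
\[
\min_{x\in V}\big(M[u,x]+N[x,z]\big)\ \text{ for all } z\in Q,\qquad
\min_{z\in Q}\big(N[u,z]+N[v,z]\big)\ \text{ for all } v\in V.
\]
\end{lemma}

\paragraph{Limited independence.} Let $q$ be the power of two with $n^2\le q<2n^2$. A random polynomial of degree at most $5$ over $\mathbb F_q$ defines a function $f:V\to\{0,\dots,q-1\}$ whose values are uniform and $6$-wise independent. There are $\poly(n)$ such functions.

If $Y$ is a sum of $4$-wise independent indicators with mean $\mu$, then $\mathbf E(Y-\mu)^4\le\mu+3\mu^2$. Hence
\begin{equation}\label{eq:moment}
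\Pr[Y=0]=O\big((1+\mu)^{-2}\big).
\end{equation}

\paragraph{Seeds, hitting sets and rankings.} The following three lemmas are proved in Section \ref{sec:derand}. In each, the output is known to all nodes.

\begin{lemma}\label{lem:seed}
Suppose each node can compute a cost in $\{0,\dots,\poly(n)\}$ for each of $\poly(n)$ seeds. In $O(1)$ rounds we can find a seed whose total cost is at most the average total cost.
\end{lemma}

\begin{lemma}\label{lem:hit}
Let $V'\subseteq V$, and suppose each $u\in V'$ holds a set of $k$ vertices of $V'$. In $O(1)$ rounds we can find a set $S\subseteq V'$ of size $O(|V'|\log n/k)$ that meets all these sets.
\end{lemma}

\begin{lemma}\label{lem:rank}
Suppose each node holds at most $\lambda\le n$ nonempty subsets of $V$. In $O(1)$ rounds we can find a bijection $\pi:V\to\{1,\dots,n\}$ such that, summing over all the sets $B$ held by all nodes,
\[
\sum_B|B|\cdot\min_{y\in B}\pi(y)=O(\lambda n^2).
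\]
\end{lemma}

\section{Nearest Vertices from Approximate Distances}\label{sec:lists}

In this section the graph is any connected weighted graph whose vertices are at least $k$ of the nodes. Let $\rho(u)\ge1$ be the distance from $u$ to its $k$-th nearest vertex, counting $u$ itself. Fewer than $k$ vertices are at distance less than $\rho(u)$ from $u$, and
\[
|\rho(u)-\rho(v)|\le d(u,v).
\]

\begin{definition}
A \emph{list} of $u$ is a set $L(u)$ of $k$ vertices together with integers $\ell(u,x)\ge d(u,x)$ for $x\in L(u)$. Its \emph{radius} is $\sigma(u)=\max_x\ell(u,x)\ge\rho(u)$. The list is \emph{$\eta$-accurate} if:
\begin{enumerate}
\item[(L1)] every $v$ with $d(u,v)<(1-\eta)\rho(u)$ is in $L(u)$, with $\ell(u,v)=d(u,v)$; and
\item[(L2)] $\sigma(u)\le(1+\eta)\rho(u)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lists}
Given an $a$-approximation of APSP and $0<\eta\le1/2$, all vertices can compute $\eta$-accurate lists in $O(\log a+\log(1/\eta))$ rounds.
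\end{lemma}

\begin{proof}
Each $u$ maintains a list. When it obtains new upper bounds on distances, it takes the best bound for each vertex and keeps the $k$ vertices with the smallest bounds. So $\sigma(u)$ never increases, and a vertex whose bound is less than $\rho(u)$ is never dropped.

Let $E(x)$ be the $k$ lightest edges at $x$, or all its edges if there are fewer. Note that
\begin{equation}\label{eq:light}
d(u,x)+w(x,y)<\rho(u)\quad\Longrightarrow\quad\{x,y\}\in E(x),
\end{equation}
since otherwise $k$ neighbours of $x$ would be at distance less than $\rho(u)$ from $u$. By Lemma \ref{lem:route}, in $O(1)$ rounds every $u$ can fetch $E(x)$, or the list of $x$, from all $x\in L(u)$: this is $O(k^2)=O(n)$ words.

\emph{Initialization.} The first list consists of the $k$ smallest values $\delta(u,\cdot)$. Then $\sigma(u)\le a\rho(u)$, and every vertex at distance less than $\rho(u)/a$ is listed. Vertex $u$ fetches $E(x)$ for all $x\in L(u)$ and updates its list with the distances in the fetched subgraph. By \eqref{eq:light}, (L1) now holds with parameter $1-1/a$.

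\emph{Phases.} A phase has two steps.
\begin{enumerate}
\item Fetch $E(x)$ for all $x\in L(u)$, and update with the bounds $\ell(u,x)+w(x,y)$.
\item Fetch the list of every $y\in L(u)$, and update with the bounds $\ell(u,y)+\ell(y,v)$.
\end{enumerate}
We claim that if (L1) holds everywhere with parameter $\theta<1$, then after a phase it holds with parameter $\theta^2$.

Let $(1-\theta)\rho(u)\le d(u,v)<(1-\theta^2)\rho(u)$. On a shortest $u$--$v$ path, let $y$ be the first vertex with $d(u,y)\ge(1-\theta)\rho(u)$, and let $x$ be its predecessor. Then $x$ is listed with its exact distance, so by \eqref{eq:light} the same holds for $y$ after Step 1. Moreover,
\begin{align*}
d(y,v)&<(1-\theta^2)\rho(u)-d(u,y)\\
&=(1-\theta)\big(\rho(u)-d(u,y)\big)+\theta\big((1-\theta)\rho(u)-d(u,y)\big)\ \le\ (1-\theta)\rho(y).
\end{align*}
So $y$ lists $v$ exactly, and $u$ learns $d(u,v)$ in Step 2. This proves the claim. After $O(\log a+\log(1/\eta))$ phases, (L1) holds with parameter $\theta=\eta/(2a)$.

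\emph{The radius.} Run one more phase, and suppose that afterwards $\sigma(u)>(1+\eta)\rho(u)$. Call a vertex \emph{close} if $u$ has ever obtained a bound of at most $(1+\eta)\rho(u)$ for it. Then no close vertex was ever dropped, and there are fewer than $k$ close vertices. Hence some $v$ with $d(u,v)\le\rho(u)$ is not close.

By (L1), $d(u,v)\ge(1-\theta)\rho(u)$. Define $x$ and $y$ as above, so that $d(y,v)\le\theta\rho(u)$. The edge $\{x,y\}$ is in $E(x)$, as otherwise $E(x)$ would give $k$ close vertices. So $y$ is listed exactly after Step 1.

Since $v$ is not close, $y$ does not list $v$ exactly. Therefore $(1-\theta)\rho(y)\le d(y,v)$, and $\sigma(y)\le a\rho(y)\le2a\theta\rho(u)=\eta\rho(u)$. But then all $k$ vertices of $L(y)$ become close in Step 2, a contradiction.
\end{proof}

\section{$(1+\eps,\beta)$-Emulators}\label{sec:emulator}

In this section the graph is unweighted.

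\subsection{Algorithm}

Fix sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_K=\emptyset$, and put
\[
R=4\lceil48/\eps\rceil,\qquad D=R^{2K}.
\]
The \emph{level} of $v$ is the largest $j$ with $v\in A_j$. Let $r_i(v)=d(v,A_i)$, which is $\infty$ if $A_i$ is empty. Note that $r_i(v)$ is nondecreasing in $i$, and that $r_i(u)\le r_i(v)+d(u,v)$.

A vertex $v$ of level $j$ adds the following edges to $H$, each weighted by the distance between its endpoints.
\begin{itemize}
\item \emph{Bunch edges}, to all other vertices $z\in A_j$ with $d(v,z)<r_{j+1}(v)$ and $d(v,z)\le D$.
\item At most one \emph{pivot edge}. If some $i>j$ satisfies $r_i(v)\le D$ and $r_{i+1}(v)\ge4r_i(v)$, take the smallest such $i$ and join $v$ to a closest vertex of $A_i$.
\end{itemize}
These edges are determined by the sets $A_i$ and the distances from $v$ up to $4D$.

\subsection{Size analysis}

Let $K=\lceil\log\log n\rceil$. For $0\le i<K$, let $p_i=2^{-(2^i+i-1)}$ and $A_i=\{v:f(v)<p_iq\}$, where $f$ is the random function of Section \ref{sec:prelim}. Each $p_iq$ is an integer.

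\begin{lemma}\label{lem:size}
With this choice, $H$ has $O(n)$ edges in expectation.
\end{lemma}

\begin{proof}
There are at most $n$ pivot edges. Since $p_{K-1}\le n^{-1/2}$, vertices of level $K-1$ add at most $n^2p_{K-1}^2\le n$ bunch edges in expectation.

Fix $i<K-1$ and a vertex $v$, and order the other vertices $z_1,z_2,\dots$ by distance from $v$. If $v$ has level $i$ and adds a bunch edge to $z_j$, then $v,z_j\in A_i$ and none of $z_1,\dots,z_{j-1}$ is in $A_{i+1}$. Conditioned on $f(v)$ and $f(z_j)$, the other values of $f$ are $4$-wise independent. By \eqref{eq:moment}, the expected number of these edges is therefore
\[
\sum_{j\ge1}p_i^2\cdot O\big((1+(j-1)p_{i+1})^{-2}\big)=O(p_i^2/p_{i+1})=O(2^{-i}).
\]
Summing over $i$ and $v$ gives $O(n)$.
\end{proof}

\subsection{Stretch analysis}

The analysis holds for every choice of $K$ and of the sets $A_i$. We first show that one pivot edge per vertex is enough.

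\begin{claim}\label{claim:pivot}
Let $0<\tau\le D/R$. If $r_i(x)\le\tau$ and $r_{i+1}(x)\ge R\tau$, then a path of pivot edges of length at most $3\tau$ leads from $x$ to $A_i$.
\end{claim}

\begin{proof}
Follow pivot edges from $x$ until $A_i$ is reached. Let $v$ be the current vertex, $j$ its level, and $T$ the length travelled. We maintain that $T\le3\tau$ and $r_{j+1}(v)\ge2T$. This holds at the start.

Suppose $j<i$. Then $r_i(v)\le\tau+T\le4\tau$ and $r_{i+1}(v)\ge(R-3)\tau\ge4r_i(v)$. So $v$ has a pivot edge, and it leads to some $v'\in A_{i'}$ with $j<i'\le i$. Its length $e=r_{i'}(v)\ge1$ satisfies
\[
2T\le r_{j+1}(v)\le e\le r_i(v)\le\tau+T.
\]
Hence $T\le\tau$ and $T+e\le3\tau$. Also $r_{i'+1}(v')\ge4e-e\ge2(T+e)$. In particular $v'$ has level exactly $i'$, and the invariant holds at $v'$. The level increases in each step, so the walk reaches $A_i$.
\end{proof}

\begin{claim}\label{claim:link}
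If $x$ and $z$ both satisfy the hypothesis of Claim \ref{claim:pivot} and $d(x,z)\le R\tau/4$, then $d_H(x,z)\le d(x,z)+12\tau$.
\end{claim}

\begin{proof}
Let $c,c'\in A_i$ be the vertices reached from $x$ and $z$. Then
\[
d(c,c')\le d(x,z)+6\tau<(R-3)\tau\le\min\{r_{i+1}(c),D\}.
\]
So $c$ has level $i$, and either $c=c'$ or $\{c,c'\}$ is a bunch edge. The route $x,c,c',z$ has the required length.
\end{proof}

\begin{lemma}\label{lem:stretch}
For all $u,v$ we have $d_H(u,v)\le(1+\eps)d(u,v)+D$. This holds even if we keep only the edges added by vertices within distance $D$ of a fixed shortest $u$--$v$ path.
\end{lemma}

\begin{proof}
Let $d=d(u,v)$, and identify the vertices of the path with $0,1,\dots,d$. Fix a \emph{shift} $s\in\{0,\dots,K-1\}$, to be chosen at the end, and let $\tau_i=R^{i+s}$.

For $0\le i<K$, cut the path at the multiples of $\tau_{i+1}/4$ into \emph{$i$-blocks}, where consecutive blocks share an endpoint. The $(i-1)$-blocks refine the $i$-blocks. Call an $i$-block \emph{active} if it has a vertex $x$ with $r_i(x)\le\tau_i$ and $r_{i+1}(x)\ge\tau_{i+1}$. Let $n_i$ be the number of active $i$-blocks.

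\emph{Step 1: covering the path.} An \emph{$i$-piece} is a subpath with at least one edge that lies in one $i$-block and has $r_{i+1}\ge\tau_{i+1}$ at all its vertices. We start with the $(K-1)$-blocks, which are $(K-1)$-pieces because $r_K=\infty$.

For $i=K-1,\dots,0$ we process each current $i$-piece as follows. If it has vertices with $r_i\le\tau_i$, let $x$ and $z$ be the first and last of them, possibly equal. We call the subpath $[x,z]$ an \emph{$i$-link} and remove it, leaving the parts before $x$ and after $z$. Otherwise we leave the whole piece.

In each part that is left and has an edge, $r_i\ge\tau_i$ at all vertices. For $x$ and $z$ this holds because they have a neighbour with $r_i\ge\tau_i+1$. Cutting these parts at the ends of $(i-1)$-blocks gives the $(i-1)$-pieces.

Since $r_0=0$, nothing is left after $i=0$. So the links partition the edges of the path. If $m_i$ is the number of $i$-links, Claim \ref{claim:link} gives
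\[
d_H(u,v)\le d+12\sum_im_i\tau_i .
\]
All the edges used were added by vertices within distance $3\tau_{K-1}\le D$ of the path.

\emph{Step 2: counting links.} Each $i$-link comes from its own $i$-piece, which lies in an active $i$-block. An $i$-piece that is not the first in its block begins at the right end of a link of higher level, and different $i$-pieces begin at different vertices. Hence $m_i\le n_i+\sum_{j>i}m_j$. It follows that
\[
\sum_im_i\tau_i\le\sum_in_i\tau_i+\frac1{R-1}\sum_jm_j\tau_j,
\qquad\text{so}\qquad
\sum_im_i\tau_i\le2\sum_in_i\tau_i .
\]

\emph{Step 3: choosing the shift.} Let $M(i,t)$ be the number of $y\in\{0,\dots,d-1\}$ with
\[
r_i(y)<R^t/2\le r_{i+1}(y).
\]
This number does not depend on $s$. For fixed $y$ and $t$ the condition holds for at most one $i$, so $\sum_iM(i,t)\le d$ for every $t$.

Every vertex $y$ of an active $i$-block has $r_i(y)\le\tau_i+\tau_{i+1}/4<\tau_{i+1}/2$ and $r_{i+1}(y)\ge3\tau_{i+1}/4$. All $i$-blocks except the last have $\tau_{i+1}/4$ edges. Thus $(n_i-1)\tau_{i+1}/4\le M(i,i+s+1)$, that is,
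\[
n_i\tau_i\le\tau_i+\frac4R\,M(i,i+s+1).
\]
The pairs $(i,i+s+1)$ are distinct for distinct $(i,s)$, so
\[
\sum_{s=0}^{K-1}\sum_{i=0}^{K-1}M(i,i+s+1)\le\sum_{t=1}^{2K-1}\sum_{i=0}^{K-1}M(i,t)\le2Kd .
\]
Choose $s$ with $\sum_iM(i,i+s+1)\le2d$. Then
\[
d_H(u,v)-d\le24\Big(2R^{2K-2}+\frac{8d}R\Big)\le D+\eps d.\qedhere
\]
\end{proof}

\paragraph{Conclusion.} Lemmas \ref{lem:size} and \ref{lem:stretch} prove Theorem \ref{thm:emulator}.

For the spanners mentioned in the introduction, let $\kappa\ge2$ and $K=\lceil\log(\kappa+1)\rceil$. Sample the vertices independently with the probabilities $p_i=n^{-(2^i-1)/(2^K-1)}$ of \cite{TZ}. The calculation in Lemma \ref{lem:size} gives $O(n^{1+1/\kappa})$ expected edges per level, and $D=\kappa^{O(\log(2/\eps))}$. Replacing every edge of $H$ by a shortest path gives a $(1+\eps,D)$-spanner with $O(KDn^{1+1/\kappa})$ edges.

\section{Applications}

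We now prove the three parts of Theorem \ref{thm:reduction}. Throughout, an $a$-approximation $\delta$ is given.

\subsection{$(1+\eps)$-approximation of multi-source shortest paths}\label{sec:mssp}

The algorithm is recursive. Its input is a connected weighted graph $G'$ on a set $V'$ of nodes, an approximation of APSP in $G'$, and a set $Q\subseteq V'$ of $O(\sqrt n\log n)$ sources.

Let $m=\lceil1/\eps\rceil$ and $h=4m+1$. Applying Lemma \ref{lem:product} repeatedly with $\gamma=\eps^2$, we can approximate the $O(h)$-hop distances from $O(\sqrt n\log n)$ sources within a factor $1+O(\eps)$, in $O(1/\eps)$ rounds.

If $|V'|\le k$, all nodes learn $G'$ and we are done. Otherwise we proceed as follows.
\begin{enumerate}
\item Compute $\frac12$-accurate lists in $G'$. Let $G^+$ be $G'$ with an additional edge $\{u,x\}$ of weight $\ell(u,x)$ for all $u$ and all $x\in L(u)\setminus\{u\}$. Compute a set $S$ that meets all the lists, by Lemma \ref{lem:hit}.
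\item Approximate the $h$-hop distances from $S$ in $G^+$. Let $G_S$ be the graph on $S$ whose edge weights are the finite estimates, taking the smaller of the two directions.
\item Recursively approximate the distances in $G_S$ from all of $S$.
\item Add these estimates to $G^+$ as edges between vertices of $S$. Output approximate $(2h+1)$-hop distances from $Q$ in the resulting graph.
\end{enumerate}

\begin{claim}\label{claim:walk}
Any $u,v\in V'$ are joined by a walk in $G^+$ of length at most $(1+6\eps)d_{G'}(u,v)$ that can be cut, at vertices of $S$, into parts with at most $h$ edges each.
\end{claim}

\begin{proof}
Fix a shortest path, and let $x_0=u$. Let $x_{i+1}$ be the first vertex after $x_i$ at distance at least $\rho(x_i)/2$ from it, or $v$ if there is none. Stop on reaching $v$. The predecessor of $x_{i+1}$ is listed exactly by $x_i$. So the \emph{step} from $x_i$ to $x_{i+1}$ can be taken with at most two edges of $G^+$ and no loss in length. Every step except the last has length at least $\rho(x_i)/2$.

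Divide the steps other than the last into groups of $m$ consecutive steps, with fewer than $m$ left over at the end. In each group choose the shortest step, say the one starting at $x_i$. Insert a detour from $x_i$ to a vertex of $S\cap L(x_i)$ and back. The detour has length at most $2\sigma(x_i)\le3\rho(x_i)$, which is at most $6/m$ times the length of the group.

Cut the walk at the turning points of the detours. Each part has at most $4m+1$ edges.
\end{proof}

\paragraph{Correctness.} Every edge that we add is at least as heavy as the distance between its endpoints, so no estimate is too small. By Claim \ref{claim:walk}, $G_S$ is connected and
\[
d_{G'}\le d_{G_S}\le(1+O(\eps))\,d_{G'}\quad\text{on }S.
\]
For small $\eps$, doubling the given estimates therefore yields an approximation of APSP in $G_S$ with twice the ratio, as Step 3 requires.

The first call has $|S|=O(\sqrt n\log n)$ and the second has $|S|=O(\log^2n)\le k$. So the recursion has constant depth, and by induction Step 3 has stretch $1+O(\eps)$.

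In the walk of Claim \ref{claim:walk}, everything between the first and last cut can be replaced by one edge from Step 4, at the cost of a factor $1+O(\eps)$. At most $2h+1$ edges remain. Hence the output has stretch $1+O(\eps)$. The running time is $O(\log a+1/\eps)$, and rescaling $\eps$ proves the MSSP part of Theorem \ref{thm:reduction}.

\medskip
The next corollary handles every path that passes near a vertex whose list has small radius.

\begin{corollary}\label{cor:dense}
Given lists for all vertices, in $O(\log a+1/\eps)$ rounds each $u$ can compute estimates $\delta_1(u,v)\ge d(u,v)$ such that, for all vertices $v$ and $x$,
\[
\delta_1(u,v)\le(1+\eps)\big(d(u,x)+d(x,v)+2\sigma(x)\big).
\]
\end{corollary}

\begin{proof}
Compute a set $S$ of size $O(\sqrt n\log n)$ that meets all the lists, and approximate the distances from $S$. By Lemma \ref{lem:product}, approximate $\min_{s\in S}(d(u,s)+d(s,v))$ for all $u,v$ within a factor $1+\eps$. For the bound, take $s\in S\cap L(x)$.
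\end{proof}

\subsection{$(1+\eps,\beta)$-approximation of APSP}

Let the graph be unweighted, and take $K=\lceil\log\log n\rceil$ and $D$ as in Section \ref{sec:emulator}. Compute $\frac12$-accurate lists and the estimates $\delta_1$.

Call $v$ \emph{light} if $\sigma(v)>12D$. A light vertex has $\rho(v)>8D$, so it knows all its distances up to $4D$ exactly. It can therefore compute the edges it would add to the emulator, for every function $f$.

By Lemmas \ref{lem:size} and \ref{lem:seed}, in $O(1)$ rounds we find an $f$ for which the light vertices add $O(n)$ edges in total. All nodes learn the graph $H'$ formed by these edges. Node $u$ outputs $\min\{d_{H'}(u,v),\delta_1(u,v)\}$ for each $v$.

Fix a shortest $u$--$v$ path. If all vertices within distance $D$ of it are light, Lemma \ref{lem:stretch} gives $d_{H'}(u,v)\le(1+\eps)d(u,v)+D$. Otherwise some $x$ within distance $D$ of the path has $\sigma(x)\le12D$, and Corollary \ref{cor:dense} gives
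\[
\delta_1(u,v)\le(1+\eps)\big(d(u,v)+26D\big).
\]
So we may take $\beta=52D=(\log n)^{O(\log(2/\eps))}$. This proves the near-additive part of Theorem \ref{thm:reduction}.

\subsection{$(2+\eps)$-approximation of APSP}

Assume that $1/\eps$ is an integer and $\eps\le1/8$. We compute $\eps$-accurate lists and the estimates $\delta_1$, and every node announces its radius $\sigma$. Let $\delta_2(u,v)=\ell(u,v)$ if $v\in L(u)$, and $\delta_2(u,v)=\infty$ otherwise. We now define a third estimate for the pairs that these two do not handle.

\subsubsection*{The algorithm}

\paragraph{Rounding.} Let $g(x)=\eps\sigma(x)$. For a number $z\ge0$, let $\lceil z\rceil_x$ be $z$ rounded up to a multiple of $g(x)$ if $z\le6\sigma(x)$, and $\infty$ otherwise. Given $x$, such a value is described by $b=O(\log(1/\eps))$ bits.

\paragraph{Balls and representatives.} For $t=1,\dots,1/\eps$, let
\[
B_t(v)=\{y\in L(v):\ell(v,y)\le t\,g(v)\},
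\]
which contains $v$. Apply Lemma \ref{lem:rank} to these sets, and let $p_t(v)$ be the vertex of $B_t(v)$ with the least rank $\pi$. Then
\begin{equation}\label{eq:load}
\sum_{v,t}|B_t(v)|\cdot\pi(p_t(v))=O(n^2/\eps).
\end{equation}

\paragraph{The third estimate.} With the convention $\min\emptyset=\infty$, define
\begin{align*}
X[y,p]&=\min\big\{\ell(v,y)+\ell(v,p)\ :\ v,t\text{ with }y\in B_t(v)\text{ and }p=p_t(v)\big\},\\
P[x,p]&=\Big\lceil\min_y\big(\lceil w(x,y)\rceil_x+X[y,p]\big)\Big\rceil_x,\\
Z[u,p]&=\min\big\{\ell(u,x)+P[x,p]\ :\ x,t\text{ with }x\in B_t(u)\text{ and }\pi(p)\le\pi(p_t(u))\big\},\\
\delta_3(u,v)&=\min_t\big(Z[u,p_t(v)]+\ell(v,p_t(v))\big).
\end{align*}
Nodes $u$ and $v$ exchange their estimates. Both output the minimum of $\delta_1,\delta_2,\delta_3$ over the two orders of the pair.

\begin{claim}
The output is between $d(u,v)$ and $(2+O(\eps))\,d(u,v)$.
\end{claim}

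\begin{proof}
Each entry of $X$, $P$, $Z$ and $\delta_3$ is at least the distance between its two indices, which gives the lower bound. For the upper bound, let $d=d(u,v)>0$ and fix a shortest path.

\textbf{Case 1: some $x$ on the path has $\rho(x)\le(\frac12+\eps)d$.} Then Corollary \ref{cor:dense} and (L2) give $\delta_1(u,v)\le(2+O(\eps))d$.

\textbf{Case 2: $d<(1-\eps)\rho(u)$.} Then $\delta_2(u,v)=d$.

\textbf{Case 3: neither of the above.} Now $\rho(u)\le2d$, so every vertex $x$ of the path has $\rho(x)\le3d$. Hence, for all such $x$,
\[
d/2<(1-\eps)\rho(x),\qquad d/2\le\sigma(x)\le4d,\qquad g(x)\le4\eps d .
\]
Let $\{x,y\}$ be an edge of the path, with $x$ before $y$, such that $d(u,x)\le d/2$ and $d(y,v)\le d/2$. By (L1), $u$ lists $x$ exactly and $v$ lists $y$ exactly.

Take the least $t$ with $x\in B_t(u)$ and the least $t'$ with $y\in B_{t'}(v)$. The situation is symmetric in $u$ and $v$, so assume $\pi(p_{t'}(v))\le\pi(p_t(u))$. Put $p=p_{t'}(v)$ and $r=\ell(v,p)$. Then
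\[
r\le t'g(v)\le d(y,v)+g(v)\le d/2+4\eps d .
\]
By definition $X[y,p]\le d(y,v)+r$. Therefore
\[
P[x,p]\le w(x,y)+d(y,v)+r+2g(x).
\]
Neither rounding returns $\infty$, because the right side is at most $(\frac32+12\eps)d\le3d\le6\sigma(x)$. Since $\pi(p)\le\pi(p_t(u))$, we have $Z[u,p]\le d(u,x)+P[x,p]$. We conclude that
\[
\delta_3(u,v)\le d+2r+2g(x)\le(2+16\eps)d.\qedhere
\]
\end{proof}

\subsubsection*{Implementation details}

Each $v$ sends each $y\in L(v)$ its at most $1/\eps$ contributions to row $y$ of $X$. It also announces $p_t(v)$ and $\ell(v,p_t(v))$ for all $t$. This takes $O(1/\eps)$ rounds. It remains to compute $P$ and $Z$, after which $\delta_3$ is computed locally.

\begin{claim}
In $O(1/\eps)$ rounds, every $x$ can learn row $x$ of $P$.
\end{claim}

\begin{proof}
For $0\le i\le\log n$, let \emph{class $i$} consist of the columns $p$ with $2^i\le\pi(p)<2^{i+1}$. There are at most $2^i$ of them. Let $N_i$ be the number of finite entries of $X$ in these columns, and ignore classes with $N_i=0$. By \eqref{eq:load},
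\[
\sum_i2^iN_i=O(n^2/\eps).
\]
Put $m_i=\lceil n/2^i\rceil$. For each class we partition $V$ in two ways, in the manner of the sparse multiplication algorithm of \cite{CDKL}.
\begin{itemize}
\item The first partition has at most $2^i$ intervals $I$, each of at most $m_i$ vertices.
\item The second has at most $3m_i$ intervals $J$, each of at most $2^i$ vertices. The rows of $X$ indexed by one $J$ have at most $N_i/m_i+2^i$ finite entries in class $i$.
\end{itemize}
To obtain the second partition, scan $V$ and close the current interval once it has $2^i$ vertices or at least $N_i/m_i$ such entries. Node $i+1$ does this after receiving one count from each node. The endpoints of all the intervals form $O(\sum_im_i)=O(n)$ words, and are made known to everyone.

Each pair $(I,J)$ is a \emph{task}. Class $i$ has at most $6n$ tasks, and we assign at most $6$ of them to each node. The node responsible for $(I,J)$ does the following.
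\begin{enumerate}
\item From each $x\in I$, it receives the values $\lceil w(x,y)\rceil_x$ for $y\in J$, as one string of at most $2^ib$ bits.
\item From each $y\in J$, it receives the finite entries $X[y,p]$ of class $i$.
\item To each $x\in I$, it sends the values $\lceil\min_{y\in J}(\lceil w(x,y)\rceil_x+X[y,p])\rceil_x$ for all $p$ in class $i$, as one string of at most $2^ib$ bits.
\end{enumerate}
Rounding is monotone, so $P[x,p]$ is the minimum of the values that $x$ receives for $p$.

In class $i$, each node sends and receives $O(m_i)$ strings in Steps 1 and 3, which amounts to $O(nb/\log n+m_i)$ words. In Step 2 it receives $O(2^iN_i/n+2^i)$ words. Summed over all classes, this is $O(nb+n/\eps)=O(n/\eps)$ words. The messages of $y$ in Step 2 are determined by its row of $X$, which has $O(n)$ words. By Lemma \ref{lem:route}, each step can be performed for all classes together in $O(1/\eps)$ rounds.
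\end{proof}

\begin{claim}
In $O(1/\eps)$ further rounds, every $u$ can learn row $u$ of $Z$.
\end{claim}

\begin{proof}
For each pair $(u,t)$, split the ranks $1,\dots,\pi(p_t(u))$ into intervals of at most $\lfloor n/|B_t(u)|\rfloor$ ranks, and call each interval a \emph{job}. The pair $(u,t)$ needs at most $1+2|B_t(u)|\,\pi(p_t(u))/n$ jobs. By \eqref{eq:load}, there are $O(n/\eps)$ jobs in all. Each node announces how many it has, and we assign $O(1/\eps)$ jobs to each node.

The node responsible for a job receives from $u$ the interval, the set $B_t(u)$, and the values $\ell(u,x)$. It requests from each $x\in B_t(u)$ the entries $P[x,p]$ with $\pi(p)$ in the interval, at most $n$ entries in all. For each such $p$ it returns $\min_{x\in B_t(u)}(\ell(u,x)+P[x,p])$ to $u$.

Node $u$ receives at most $n$ values for each $t$. In every step, each node receives $O(n/\eps)$ words, and its messages are determined by $O(n/\eps)$ words. So Lemma \ref{lem:route} applies.
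\end{proof}

The total running time is $O(\log a+1/\eps)$. Rescaling $\eps$ completes the proof of Theorem \ref{thm:reduction}.

\section{Derandomization}\label{sec:derand}

It remains to prove the three selection lemmas. The first is the method of conditional expectations, in the form given by Censor-Hillel, Parter and Schwartzman \cite{CPS}.

\begin{proof}[Proof of Lemma \ref{lem:seed}]
Split the current set of seeds into at most $n$ parts of nearly equal size. Each node sends node $j$ the sum of its costs over part $j$, and node $j$ announces the total. We continue with the part of least average cost. After $O(1)$ repetitions one seed remains.
\end{proof}

The known deterministic constructions of hitting sets of the size we need take super-constant time \cite{PY,CDMV}. We shorten the seed to $O(\log n)$ bits by combining pairwise independence with a walk on an expander, as in the sampler of Bellare, Goldreich and Goldwasser \cite{BGG}. We use two facts from \cite[Theorems 3.6 and 8.2]{HLW}.
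\begin{itemize}
\item For every $p$ there is an explicit $8$-regular graph on $\mathbb Z_p^2$ whose nontrivial normalized eigenvalues have absolute value at most $\alpha=5\sqrt2/8<0.89$.
\item In such a graph, a $t$-step random walk from a uniform start stays inside a set of density $\mu$ with probability at most $(\mu+\alpha)^t$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Take a prime $n<p\le2n$. For $(c,c')\in\mathbb Z_p^2$, let
\[
T(c,c')=\{v\in V':(cv+c'\bmod p)<10p/k\}.
\]
For uniform $(c,c')$, the vertices belong to $T$ pairwise independently, each with probability between $10/k$ and $11/k$. By Chebyshev's inequality, $T$ misses a fixed set of $k$ vertices with probability at most $1/10$.

A seed is a walk of $t=O(\log n)$ steps on the expander, so there are $\poly(n)$ seeds. Let $S$ be the union of the sets $T$ along the walk. Then $\mathbf E|S|=O(|V'|\log n/k)$, and $S$ misses a fixed set of $k$ vertices with probability at most $0.99^t\le n^{-2}$.

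Charge a node $1$ if it belongs to $S$, and a further $n$ if $S$ misses its set. The average total cost is $O(|V'|\log n/k)$, which is less than $n$. The seed found by Lemma \ref{lem:seed} therefore misses no set and gives $S$ the required size.
\end{proof}

The last lemma uses the approximate min-wise independence of polynomial hashing \cite{Indyk}.

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Rank the vertices by the values of the random function $f$, breaking ties by name. Fix a set $B$ of size $m$ and a vertex $z\notin B$. If $z$ precedes all of $B$, then no $y\in B$ has $f(y)<f(z)$. Conditioning on $f(z)=j$ and using \eqref{eq:moment}, this has probability at most
\[
\frac1q\sum_{j=0}^{q-1}O\big((1+mj/q)^{-2}\big)=O(1/m).
\]
Hence the expected least rank in $B$ is $1+O(n/m)$, and each set contributes $O(n)$ to the expectation of the sum in the lemma. Each node can evaluate its own terms for every $f$, so Lemma \ref{lem:seed} applies.
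\end{proof}

\section{Discussion}\label{sec:discussion}

The result one would most like is these guarantees in $O(1)$ rounds, and we have not been able to prove or refute it. For $(2+\eps)$-APSP, Theorem \ref{thm:reduction} shows that the question is equivalent to that of Bui et al.\ \cite{BCCDL}, whether \emph{some} constant approximation can be computed in constant time. A positive answer would also give $O(1)$ rounds for the other two problems. A negative answer would be a super-constant lower bound in the \clique model, and such bounds are known to have consequences in circuit complexity \cite{DKO}.

Two further questions remain. Our MSSP algorithm allows fewer sources than the slower algebraic algorithms of \cite{ENmssp}, and it would be interesting to obtain their range of sources in our running time. Also, the exponent of $\log n$ in Theorem \ref{thm:emulator} grows with $\log(1/\eps)$. We do not know whether linear-size emulators can achieve $\beta=O_\eps(\log^cn)$ for an absolute constant $c$.

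\appendix
\section{Toolkit}\label{app:toolkit}

\subsection{Routing}

\begin{proof}[Proof of Lemma \ref{lem:route}]
Lenzen \cite{Lenzen} showed that if every node is the source and the destination of $O(n)$ words, they can be delivered deterministically in $O(1)$ rounds. Using packets of $\lceil\lambda\rceil$ words, the same scheme handles $O(\lambda n)$ words per node in $O(\lambda)$ rounds.

Each node $x$ announces the number $T_x$ of words it must deliver, and is assigned $\lceil T_x/(\lambda n)\rceil$ helpers. Since $\sum_xT_x=O(\lambda n^2)$, every node needs to help only $O(1)$ nodes.

Node $x$ cuts its string into $n$ parts and sends part $j$ to node $j$, which forwards it to all helpers of $x$. This takes $O(\lambda)$ rounds. Each helper now computes the messages of $x$, and delivers its share of $O(\lambda n)$ words by Lenzen's scheme.
\end{proof}

\subsection{Distance products}

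\begin{proof}[Proof of Lemma \ref{lem:product}]
Rounding an integer up to $O(\log(1/\gamma))$ significant bits increases it by a factor of at most $1+\gamma/3$, where we assume $\gamma\le1$. The result is described by $O(\log\log n)$ bits. We round all inputs and all partial results in this way, for a total factor of at most $(1+\gamma/3)^2\le1+\gamma$.

Split $V$ into $O(\sqrt n/\log^{1/4}n)$ groups of size $O(\sqrt n\log^{1/4}n)$. Split $Q$ into $O(\log^{1/2}n)$ groups of size $O(\sqrt n\log^{1/2}n)$. There are $O(n)$ triples $(I,J,Q')$ consisting of two groups of $V$ and one group of $Q$, and we assign $O(1)$ triples to each node.

For the first product, the node responsible for $(I,J,Q')$ receives $M[I,J]$ and $N[J,Q']$. It sends each $u\in I$ the minima over $x\in J$, for all $z\in Q'$. For the second, it receives $N[I,Q']$ and $N[J,Q']$. It sends each $u\in I$ the minima over $z\in Q'$, for all $v\in J$.

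Every node sends and receives $O(n\log^{3/4}n)$ entries, packed into $o(n)$ strings. This is $O(n)$ words, so Lemma \ref{lem:route} delivers them in $O(1)$ rounds. Finally, each $u$ takes the minimum of the partial results for each of its outputs.
\end{proof}

\end{document}
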